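\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{H^1_0(\Omega)}

\begin{document}
\begin{center}
{\Large\bf Multibump nodal solutions of an indefinite\\[1mm]
elliptic problem by gradient descent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\noindent We give a short proof of the theorem of Gir\~ao and Gomes on
multibump nodal solutions of an indefinite superlinear elliptic problem,
by iterating a gradient step and applying Brouwer's fixed point theorem.

\section{Introduction}
Let $\Omega$ be a bounded Lipschitz domain in $\R^N$, $N\geq 1$, and let
$2<p<2^*$, where $2^*=2N/(N-2)$ if $N\geq 3$ and $2^*=+\infty$ otherwise.
We write $s^\pm=\max\{\pm s,0\}$. Let $a\in C(\overline\Omega)$ be such that
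$\Omega^+=\{x\in\Omega:a(x)>0\}$ consists of $L\geq1$ disjoint Lipschitz
components and
$$
\Omega^-=\{x\in\Omega:a(x)<0\}=\Omega\setminus\overline{\Omega^+}.
$$
It is understood that two components do not share a piece of boundary: their
boundaries meet at most in a set of zero $(N-1)$-dimensional Hausdorff
measure.\footnote{This is automatic if the set $\Omega^+$ is itself Lipschitz.
We use it only to get (\ref{split}) below, which is also used in the proof of
\cite[Lemma~2.3]{GG}. Some such convention is necessary. If $N=1$ and two
components have a common endpoint, a limit of solutions solves the
differential equation across that point, so it cannot vanish identically on
just one of the two.}
Label the components in any way as
$$
\tilde\omega_1,\ldots,\tilde\omega_I,\qquad
\hat\omega_1,\ldots,\hat\omega_J,\qquad
\bar\omega_1,\ldots,\bar\omega_K,\qquad I+J+K=L.
$$
Our purpose is to give a simple proof of

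\begin{Thm}[Gir\~ao and Gomes]\label{main}
For all sufficiently large $\mu$, the equation
\begin{equation}\label{eq}
-\Delta u=(a^+-\mu a^-)|u|^{p-2}u\quad\mbox{in }\Omega
\end{equation}
has a weak solution $u_\mu\in\Ho$, and these solutions behave as follows.
Every sequence $\mu_n\to+\infty$ has a subsequence along which
$u_{\mu_n}\to u$ in $\Ho$, where
\begin{equation}\label{limit}
-\Delta u=a^+|u|^{p-2}u\quad\mbox{in each component of }\Omega^+
\end{equation}
and
$$
\begin{array}{ll}
u^+\not\equiv0,\ u^-\not\equiv0&\mbox{in each }\tilde\omega_i,\\
u^+\not\equiv0,\ u^-\equiv0&\mbox{in each }\hat\omega_j,\\
u\equiv0&\mbox{in each }\bar\omega_k\mbox{ and in }\Omega^-.
\end{array}
$$
\end{Thm}

Positive multibump solutions of (\ref{eq}) were found by shooting in
\cite{GHZ} for $N=1$, and by a localized min-max argument in \cite{BGH} for
general $N$. A degree approach for $N=1$ is developed in \cite{FZ}.
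Theorem~\ref{main}, with weak convergence, is the main result of \cite{GG}.
There the energy is minimized on a Nehari-type set defined by five conditions.
This requires keeping minimizing sequences away from the edge of the set, a
second order analysis of the energy along fibres, a proof that the infimum is
attained, and a deformation and degree argument showing that the minimizer is
critical. The sequel \cite{GG2} follows the same scheme. It obtains strong
convergence, and goes beyond Theorem~\ref{main} in two respects that we do not
pursue: the nonlinearity may be nonhomogeneous, and the limit has least energy.

Our proof uses no constraint, no minimization and no min-max level. We attach
to each component and each sign a convex function which measures the
corresponding bump. Under a gradient step, a small bump stays small and a large
norm stays large. Brouwer's theorem then provides an orbit along which the norm
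never becomes large and exactly the unwanted bumps are small. Such an orbit
accumulates at the required solution. All values of $I$, $J$ and $K$ are
treated at once.

The ingredients have the following origins. The projections onto the components
come from \cite{BGH} and \cite{GG}, and Lemma~\ref{L1} repeats the short
compactness argument of \cite[Lemma~2.3]{GG}. Looking for critical points
outside the basins of invariant sets is the method of Liu and Sun \cite{LS}.
Lemma~\ref{L2} adapts the usual estimate for the invariance of neighborhoods of
the positive and negative cones, see \cite{BLW}. Several invariant sets are
combined with a simplex, within a min-max scheme, in \cite{LLW}; see also
\cite[Theorem~A]{LWZ}. The growth of the norm outside the Nehari manifold is
familiar from parabolic equations, see \cite{GW}, and the covering argument in
Lemma~\ref{L4} is a classical variant of the lemma of \cite{KKM}. What we add
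is the observation that, after projecting, the cone estimate does not involve
$\mu$ and holds for each component and each sign separately. The same invariant
sets then serve both to create bumps and to exclude them.

Section~2 contains two estimates. The descent map and its invariant sets are
introduced in Section~3. In Section~4 we select the orbit and prove the
theorem.

\section{Estimates on a bounded set $X_\mu$}
We equip $\Ho$ with the inner product
$\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and its norm $\|\cdot\|$; all
integrals are over $\Omega$. The embedding of $\Ho$ in $L^p(\Omega)$ is compact.
We fix $C>0$ such that
$$
|u|_a:=\Bigl(\int a^+|u|^p\Bigr)^{1/p}\leq C\|u\|\quad\mbox{for all }u\in\Ho.
$$
Equation (\ref{eq}) reads $\nabla I_\mu(u)=0$, where
$$
I_\mu(u)=\frac12\|u\|^2-\frac1p|u|_a^p+\frac\mu p\int a^-|u|^p.
$$
This functional is $C^2$. For fixed $\mu$, the H\"older and Sobolev
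inequalities show that $I_\mu$, $I_\mu'$ and $I_\mu''$ are bounded on bounded
sets.

For a component $\omega$ of $\Omega^+$, we regard $H^1_0(\omega)$ as a subspace
of $\Ho$ and call $P_\omega$ the orthogonal projection onto it. These subspaces
are mutually orthogonal, so $P=\sum_\omega P_\omega$ is the projection onto
their sum. For $u\in\Ho$,
\begin{equation}\label{split}
u=0\ \mbox{ a.e.\ in }\Omega^-\quad\Longrightarrow\quad u=Pu.
\end{equation}
Indeed, extend $u$ by zero to a function in $H^1(\R^N)$. Almost every point of
$\partial\omega$ has a neighborhood which meets no other component, and there
$u$ vanishes a.e.\ outside $\omega$. So $u$ has zero trace on $\partial\omega$,
that is, $u|_\omega\in H^1_0(\omega)$.

There are $2L$ pairs formed by a component and a sign. We list them as
$(\omega_\alpha,\sigma_\alpha)$, $1\leq\alpha\leq 2L$, starting with the
$m=2I+J$ pairs
$$
(\tilde\omega_i,+1),\qquad(\tilde\omega_i,-1),\qquad(\hat\omega_j,+1)
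$$
for which a bump is wanted. We assume $m\geq1$, as otherwise $u_\mu=0$ will do.
The size of a bump is measured by
$$
b_\alpha(u)=\bigl|(\sigma_\alpha P_{\omega_\alpha}u)^+\bigr|_a .
$$
Each $b_\alpha$ is convex. By the compact embedding, $b_\alpha$ and
$u\mapsto|u-Pu|_a$ are continuous along weakly convergent sequences.

We now choose some constants, none of which depends on $\mu$. Take $\rho>0$
with
\begin{equation}\label{rho}
C^2(2\rho)^{p-1}<\rho\qquad\mbox{and}\qquad(2L+1)\rho\leq1.
\end{equation}
For $1\leq\alpha\leq m$, take $e_\alpha\in C_c^\infty(\omega_\alpha)$ with
$\sigma_\alpha e_\alpha\geq0$, $\|e_\alpha\|=1$ and pairwise disjoint supports.
The function
$$
I_\mu\Bigl(\sum_{\alpha=1}^m s_\alpha e_\alpha\Bigr)
=\sum_{\alpha=1}^m\Bigl(\frac{s_\alpha^2}{2}
-\frac{|s_\alpha|^p}{p}\,|e_\alpha|_a^p\Bigr),\qquad s\in\R^m,
$$
is independent of $\mu$ and bounded above. Take $r\geq1$ so large that
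$c:=(\frac12-\frac1p)r^2$ is an upper bound for it. Finally, set $R=(m+1)r$ and
$$
X_\mu=\{u\in\Ho:\ \|u\|\leq R,\ I_\mu(u)\leq c\}.
$$
When $\mu$ is large, the functions in $X_\mu$ are close to their projections.

\begin{Lem}\label{L1}
If $\mu_n\to+\infty$, $u_n\in X_{\mu_n}$ and $u_n\rightharpoonup u$, then
$u=Pu$. Consequently, there is $\mu_0>0$ such that
\begin{equation}\label{close}
|u-Pu|_a\leq\rho\quad\mbox{whenever }\mu\geq\mu_0\mbox{ and }u\in X_\mu.
\end{equation}
\end{Lem}
\begin{proof}
We have $\mu_n\int a^-|u_n|^p\leq pc+(CR)^p$. Hence $\int a^-|u|^p=0$, and
(\ref{split}) gives $u=Pu$. If no $\mu_0$ existed, we could find such a
sequence with $|u_n-Pu_n|_a>\rho$, and its limit would satisfy
$|u-Pu|_a\geq\rho$.
\end{proof}

The parameter $\mu$ disappears when $\nabla I_\mu$ is tested against a function
supported in a component. This is the reason for

\begin{Lem}\label{L2}
For all $\mu>0$, $u\in\Ho$ and $1\leq\alpha\leq 2L$,
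$$
b_\alpha\bigl(u-\nabla I_\mu(u)\bigr)
\leq C^2\bigl(b_\alpha(u)+|u-Pu|_a\bigr)^{p-1}.
$$
\end{Lem}
\begin{proof}
Write $(\omega,\sigma)=(\omega_\alpha,\sigma_\alpha)$, $w=u-\nabla I_\mu(u)$
and $z=(\sigma P_\omega w)^+\in H^1_0(\omega)$. In $\omega$ we have
$Pu=P_\omega u$, and so $\sigma u\leq g:=(\sigma P_\omega u)^++|u-Pu|$.
Therefore
$$
\|z\|^2=\langle\sigma P_\omega w,z\rangle=\sigma\langle w,z\rangle
=\int a^+|u|^{p-2}\sigma u\,z\leq\int a^+g^{p-1}z\leq|g|_a^{p-1}|z|_a.
$$
To conclude, note that $|z|_a=b_\alpha(w)$, $|z|_a^2\leq C^2\|z\|^2$ and
$|g|_a\leq b_\alpha(u)+|u-Pu|_a$.
\end{proof}

\section{Invariant sets for a descent map on $X_\mu$}
Fix $\mu\geq\mu_0$, and let $M\geq1$ bound the norms of $I_\mu'$ and $I_\mu''$
on the ball $\|u\|\leq R$. On $X_\mu$ we define the continuous map
$$
T(u)=u-h(u)\nabla I_\mu(u),\qquad
h(u)=\frac{R-\|u\|}{MR}\in\Bigl[0,\frac1M\Bigr].
$$
Since $R\geq1$, the step has length at most $R-\|u\|$, so $T(u)$ is still in
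the ball. Taylor's formula and $Mh(u)\leq1$ then give
\begin{equation}\label{descent}
I_\mu(T(u))\leq I_\mu(u)-\frac{h(u)}2\,\|\nabla I_\mu(u)\|^2.
\end{equation}
In particular, $T$ maps $X_\mu$ into itself. Consider the relatively open
subsets
$$
D_0=\{u\in X_\mu:\|u\|>r\},\qquad
D_\alpha=\{u\in X_\mu:b_\alpha(u)<\rho\},\quad1\leq\alpha\leq2L.
$$
An orbit cannot leave any of these sets, and it cannot enter them all:

\begin{Lem}\label{L3}
We have $T(D_\alpha)\subset D_\alpha$ for $0\leq\alpha\leq2L$, and
$\bigcap_{\alpha=0}^{2L}D_\alpha=\emptyset$.
\end{Lem}
\begin{proof}
Let $u\in D_\alpha$ with $\alpha\geq1$. By Lemma~\ref{L2}, (\ref{close}) and
(\ref{rho}),
$$
b_\alpha\bigl(u-\nabla I_\mu(u)\bigr)\leq C^2(2\rho)^{p-1}<\rho.
$$
As $T(u)$ is a convex combination of $u$ and $u-\nabla I_\mu(u)$, it follows
that $b_\alpha(T(u))<\rho$.

Now let $u\in D_0$. By the definition of $c$,
\begin{equation}\label{out}
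\langle\nabla I_\mu(u),u\rangle=pI_\mu(u)-\Bigl(\frac p2-1\Bigr)\|u\|^2<0.
\end{equation}
Expanding $\|T(u)\|^2$, we get $\|T(u)\|\geq\|u\|$, so $T(u)\in D_0$.

Inequality (\ref{out}) also shows that $|u|_a^p>\|u\|^2>1$ on $D_0$. On the
other hand, a function $u$ in $D_1\cap\dots\cap D_{2L}$ satisfies
\[
|u|_a\leq|u-Pu|_a+\sum_{\alpha=1}^{2L}b_\alpha(u)\leq(2L+1)\rho\leq1.\qedhere
\]
\end{proof}

\section{An orbit in $X_\mu$ leads to the solution}
We keep $\mu\geq\mu_0$ fixed and look for a starting point among the
combinations of $e_1,\ldots,e_m$. Let
$$
\Sigma=\Bigl\{t=(t_0,\ldots,t_m)\in[0,1]^{m+1}:
\sum_{\alpha=0}^mt_\alpha=1\Bigr\},\qquad
\gamma(t)=R\sum_{\alpha=1}^mt_\alpha e_\alpha.
$$
Then $\gamma(\Sigma)\subset X_\mu$, by the choice of $c$.

\begin{Lem}\label{L4}
There exists $t\in\Sigma$ such that all the iterates $v_n=T^n(\gamma(t))$,
$n\geq0$, lie in $D_\alpha$ for $m<\alpha\leq2L$ and outside $D_\alpha$ for
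$0\leq\alpha\leq m$.
\end{Lem}
\begin{proof}
For $\alpha>m$ we have $b_\alpha(\gamma(t))=0$, so by Lemma~\ref{L3} the first
requirement holds for every $t$. For $0\leq\alpha\leq m$, the set
$$
U_\alpha=\{t\in\Sigma:\ T^n(\gamma(t))\in D_\alpha\mbox{ for some }n\geq0\}
$$
is open in $\Sigma$. We must show that $U_0,\ldots,U_m$ do not cover $\Sigma$.

These sets have no common point $t$. Otherwise, by invariance,
$T^n(\gamma(t))$ would belong to all of $D_0,\ldots,D_{2L}$ for large $n$,
contrary to Lemma~\ref{L3}. Moreover,
\begin{equation}\label{face}
t_\alpha=0\quad\Longrightarrow\quad t\in U_\alpha.
\end{equation}
Indeed, if $\alpha\geq1$ and $t_\alpha=0$, then $b_\alpha(\gamma(t))=0$. If
$t_0=0$, then some other coordinate is at least $1/m$, and
$\|\gamma(t)\|\geq R/m>r$.

Suppose the sets cover $\Sigma$, and let
$\varphi=(\varphi_0,\ldots,\varphi_m)$ be a continuous partition of unity with
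$\varphi_\alpha=0$ outside $U_\alpha$. By Brouwer's theorem, the map
$\varphi:\Sigma\to\Sigma$ has a fixed point $t$. Choose $\alpha$ with
$t\notin U_\alpha$. Then $t_\alpha=\varphi_\alpha(t)=0$, which contradicts
(\ref{face}).
\end{proof}

It only remains to pass to the limit, first along the orbit and then in $\mu$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu\geq\mu_0$ and let $(v_n)$ be given by Lemma~\ref{L4}. Since
$\|v_n\|\leq r\leq R/2$, we have $h(v_n)\geq1/(2M)$. As $I_\mu$ is bounded
below on $X_\mu$, (\ref{descent}) yields
$\sum_n\|\nabla I_\mu(v_n)\|^2<\infty$, so $\nabla I_\mu(v_n)\to0$. A
subsequence of $(v_n)$ converges, weakly in $\Ho$ and strongly in
$L^p(\Omega)$, to a function $u_\mu$, which is therefore a weak solution of
(\ref{eq}). It belongs to $X_\mu$, by the weak lower semicontinuity of the
norm, and
\begin{equation}\label{pattern}
b_\alpha(u_\mu)\geq\rho\ \mbox{ for }1\leq\alpha\leq m,\qquad
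b_\alpha(u_\mu)\leq\rho\ \mbox{ for }m<\alpha\leq2L.
\end{equation}

Now let $\mu_n\to+\infty$. Since $R$ does not depend on $\mu$, along a
subsequence $u_{\mu_n}\rightharpoonup u$. By Lemma~\ref{L1}, $u=Pu$. Thus $u=0$
in $\Omega^-$ and $u=P_\omega u$ in each component $\omega$. Testing
(\ref{eq}) with functions in $H^1_0(\omega)$ and passing to the limit, we
obtain (\ref{limit}). In particular $\|u\|^2=|u|_a^p$, and the convergence is
strong because
$$
\|u_{\mu_n}\|^2\leq|u_{\mu_n}|_a^p\to|u|_a^p=\|u\|^2.
$$
The inequalities (\ref{pattern}) pass to $u$. Applying Lemma~\ref{L2} to the
critical points $u_{\mu_n}$ and letting $n\to\infty$, we also get
$$
b_\alpha(u)\leq C^2b_\alpha(u)^{p-1}.
$$
Since $C^2\rho^{p-2}<1$ by (\ref{rho}), this forces $b_\alpha(u)=0$ for
$\alpha>m$. Hence $(\sigma_\alpha u)^+\not\equiv0$ in $\omega_\alpha$ if and
only if $\alpha\leq m$, which is the asserted pattern of signs.
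\end{proof}

\end{document}
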